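\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{hypothesis}{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\textbf{When Lies Outrun the Truth:\\ Which Image Concerns Can Fuel Fake News}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can social image concerns make people share a story more often because it is false? I characterize the image motives for which this can happen in a game with a unique equilibrium, when everybody dislikes sharing falsehoods. It never happens if and only if the motive satisfies a symmetry condition, reciprocity. The ratio of fake to true sharing is bounded if and only if the motive becomes reciprocal after rescaling each type's utility. For every other motive, including the wish to appear competent, there is a population in which almost everybody shares a story known to be false and almost nobody shares it when it is true. Penalties, frictions, and public fact-checks can then backfire. Fact-checks shown only to the sender never give fake news an advantage.
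\end{abstract}

\section{Introduction}

Whoever forwards a news story tells her audience something about herself. There is evidence that social media users take this into account \citep{Guriev}, and also that false stories travel farther than true ones \citep{Vosoughi}. This paper asks when the first fact can cause the second.

\citet{SD} study this question for two motives, the wish to appear able and the wish to have one's worldview understood. They show that either can raise the fraction of shared news that is fake. In their two main models this is a composition effect: senders favor certain headlines, and these headlines may be disproportionately fake. For a given headline, the ability motive improves the quality of shared news and the worldview motive leaves it unchanged. This leaves open whether falsehood itself can be an advantage. It also leaves open whether the reassuring conclusion is a property of the two motives or of the setting in which they are studied.

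I answer both questions in a model where image utility is an essentially arbitrary function of the sender's trait and of the audience's belief about it. Senders and receivers may have evidence of any precision about a story's veracity, and receivers may already know something about the sender. Everybody finds a fake story more costly to share than a proper one with the same headline. I consider only environments with a unique equilibrium, so that an advantage of fake news cannot come from equilibrium selection.

The answer depends on one property of the motive. Add a person with trait $s$ to the pool of sharers and record the change in the image utility of a sharer with trait $t$. Call the motive \emph{reciprocal} if this effect always equals the effect of $t$ on $s$. Theorem~\ref{thm:main} divides all motives into three classes.

\begin{itemize}
\item If the motive is \emph{reciprocal}, a fake story is never shared more often than the corresponding proper story. Wanting to be perceived accurately, with accuracy measured by a proper scoring rule, is such a motive.
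\item If the motive is \emph{reciprocal only after rescaling} the utilities of different traits, fake stories can be shared more often, but by a bounded factor. The worst case lies between the spread of the scaling weights and its square root.
\item For \emph{every other motive} there is no bound. In some population a story that is commonly known to be fake is shared with probability close to one, and its proper counterpart with probability close to zero.
\end{itemize}

The ability motive belongs to the third class. It is harmless when receivers know nothing about the sender, as in \citet{SD}, but not when they have social ties to her. Without such ties, the ability motive and a quadratic worldview motive are each harmless, while every strict mixture of the two can favor fake news.

The same condition matters for policy. Penalties for sharing fake news, and frictions on all sharing, are guaranteed not to backfire exactly when the motive is reciprocal. One guarantee holds for all motives: fake news has no advantage if only the sender learns about veracity.

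\paragraph{Literature:}
The starting point is \citet{SD}. They suggest that fake news, being costly to share, could be a stronger signal of worldview, and their Section~5 has an equilibrium in which one class of senders shares only fake news. In the aggregate, proper news is still shared more often in that equilibrium. The idea that endorsing a falsehood is a credible signal also appears in \citet{Petersen} and \citet{Wernerfelt}. \citet{AOS}, \citet{KM}, \citet{CV}, and \citet{Asako} study sharing under other specific payoffs. \citet{Pennycook} document a different side effect of warning labels, which works through beliefs about unlabeled stories.

The closest result in signaling theory is due to \citet{BT}. They show that incentives can crowd out an action by changing what it reveals, when people differ in how much they value the incentive. The example in Section~\ref{sec:example} is an instance of their mechanism. That an audience's side information makes the return to signaling depend on type is known from \citet{FHT} and \citet{DG}. These papers analyze particular preferences. To my knowledge, the preferences that permit such reversals have not been characterized, nor has the possible size of the reversal.

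The upper bound in Theorem~\ref{thm:main} combines two classical ideas: proper scoring rules are gradients \citep{McCarthy,Savage}, and symmetric externalities give a game a potential \citep{MS,Sandholm}. The main contribution is the converse. Its proof uses variational inequalities and P-matrices, as \citet{PO} do for network games. One step was suggested by the paradoxical response of neural circuits in \citet{Tsodyks}, and another by the separation argument of \citet{BBP}.

\section{Model}

\paragraph{Players and Types.}
There is a sender and a receiver, who may stand for a large audience. The sender privately knows her \emph{group} $i$, drawn from a finite set with probabilities $\pi_i>0$. Each group has a \emph{trait} $\tau(i)$ in a fixed finite set $T$. Social image is about traits. Groups with the same trait may differ in other respects, such as their costs.

\paragraph{Stories.}
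With probability $f(\sigma,\nu)>0$, independently of her group, the sender obtains a story with headline $\sigma$, taken from a finite set, and veracity $\nu$. The story is \emph{proper} if $\nu=1$ and \emph{fake} if $\nu=0$. With positive probability she obtains no story.

\paragraph{Fact-checking.}
The sender observes $\sigma$ and evidence $e_S$, whose distribution depends on $(i,\sigma,\nu)$. If she shares the story, the receiver observes $\sigma$ and evidence $e_R$, whose distribution depends on $(\sigma,\nu)$. Otherwise he sees only that she is silent.

\paragraph{Social Ties.}
Whatever the sender does, the receiver also observes a signal $r$ whose distribution depends on $i$. It represents what he already knows about her. The sender is \emph{anonymous} if $r$ is uninformative. The variables $e_S,e_R,r$ take finitely many values.

\paragraph{Sharing.}
Sharing costs $c_{\sigma\nu}+\chi$, with $c_{\sigma\nu}\in[0,1]$. Costs \emph{favor the truth} if $c_{\sigma0}>c_{\sigma1}$ for all $\sigma$. The difference may be a scruple or a penalty. The sender observes her private cost $\chi$, which has a continuous distribution function $G_i$ that is positive everywhere. Given $(i,\sigma,\nu)$, the variables $e_S,e_R,r,\chi$ are independent.

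\paragraph{Social Image.}
A sender with trait $t$ obtains $\alpha u_t(\mu)$ when the receiver's posterior over $T$ is $\mu$. Here $\alpha>0$, and $u=(u_t)_{t\in T}$ is the \emph{motive}. Call a belief \emph{regular} if it has full support and $u$ is continuously differentiable near it. I assume only that $u$ is Lipschitz and that almost every belief is regular. All primitives other than $T$, $u$, and the costs $c$ make up the \emph{environment}. It is \emph{transparent} if there is one headline and $e_S=e_R=\nu$. In that case I drop $\sigma$ from the notation.

\paragraph{Equilibrium.}
Let $x(n)$ be the probability of sharing given $n=(i,\sigma,e_S)$. Let $\Delta(n;x)$ be the expected image gain from sharing when the receiver applies Bayes' rule to $x$. An equilibrium is a solution of
\begin{equation}\label{eq:eq}
x(n)=G_i\bigl(\Delta(n;x)-\E[c_{\sigma\nu}\mid n]\bigr)\qquad\text{for all }n.
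\end{equation}
Sharing and silence both have positive probability, so there are no off-path beliefs. An equilibrium exists by Brouwer's theorem. It is \emph{stable} if it is locally asymptotically stable under iteration of the right side of \eqref{eq:eq}.

With several equilibria, veracity can serve as a mere coordination device. To exclude this, call an environment \emph{determinate} for $u$ if it has exactly one equilibrium for every choice of the costs $c_{\sigma\nu}\in[0,1]$.

Compared with \citet{SD}, the model has general motives and evidence, and it adds social ties, private costs, and a dislike of falsehood. Unlike them, I assume a common prior and finitely many traits.

\section{Information Sharing with an Arbitrary Motive}

Let $Q_{\sigma\nu}$ be the probability that a story $(\sigma,\nu)$ is shared. Let $Q^t_{\sigma\nu}$ be the probability that it is shared and the sender has trait $t$. If a fraction $q$ of the stories with headline $\sigma$ is fake, the fraction $\gamma$ of fakes among those shared satisfies
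\[
\frac{\gamma}{1-\gamma}=\frac{q}{1-q}\cdot\frac{Q_{\sigma0}}{Q_{\sigma1}}.
\]
Define the \emph{amplification} $\Lambda(u)$ as the supremum of $Q_{\sigma0}/Q_{\sigma1}$ over all determinate environments, all headlines, and all costs that favor the truth. An environment with one group and no evidence shows that $\Lambda(u)\ge1$.

\subsection{An Example}\label{sec:example}

Let $T=\{L,H\}$ and $u_t(\mu)=\mu(H)$, with one group per trait and $\pi_H=1/3$. The environment is transparent, $\alpha=12$, and a story arrives with probability at most $1/10$. The receiver's signal unmasks a sender of low ability with probability $1/2$. In all other cases it is blank. Private costs follow
\[
G_H(z)=\min\{1,3^{z-3}\},\qquad G_L(z)=\min\{1,3^{2z-3}\}.
\]

\begin{prop}\label{prop:example}
This environment is determinate. If $c_1=0$ and $c_0=1$, high-ability senders share the fake story nine times as often as the proper one, and low-ability senders three times as often. Overall, $Q_0=5Q_1$.
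\end{prop}

A low-ability sender has less to gain from impressing the receiver, who may see through her anyway. The cost of falsehood therefore tilts the pool of sharers toward high ability. The resulting gain in status exceeds the cost for both types.

\subsection{Reciprocity}

Extend $u$ to nonzero $y\in\R^T_+$ by $u(y)=u(y/\sum_t y_t)$, so that $y$ describes a pool of people whom the receiver cannot tell apart. At a regular belief define
\[
A_{ts}(\mu)=\frac{\partial u_t}{\partial y_s}(\mu).
\]
Scaling the pool does not change beliefs, so $A(\mu)\mu=0$. Weights $w\in\R^T_{++}$ \emph{balance} $u$ if
\begin{equation}\label{eq:balance}
w_tA_{ts}(\mu)=w_sA_{st}(\mu)\qquad\text{for all }t,s\text{ and all regular }\mu.
\end{equation}
The motive is \emph{reciprocal} if equal weights balance it. Its \emph{imbalance} is
\[
\kappa(u)=\inf\Bigl\{\frac{\max_t w_t}{\min_t w_t}\;:\;w\text{ balances }u\Bigr\},
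\]
with $\kappa(u)=\infty$ if no weights do. A finite infimum is attained, so $\kappa(u)=1$ exactly when $u$ is reciprocal.

\begin{lem}\label{lem:balance}
For $w\in\R^T_{++}$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The weights $w$ balance $u$.
\item $\sum_t w_t\mu_tA_{ts}(\mu)=0$ for all $s$ and all regular $\mu$.
\item The function $U(y)=\sum_t w_ty_tu_t(y)$ is continuously differentiable on $\R^T_{++}$, with $\partial U/\partial y_t=w_tu_t$.
\end{enumerate}
\end{lem}

By (b), a motive is reciprocal when a small error in the receiver's belief has no first-order effect on average image utility. In particular, $u$ is reciprocal if it is a proper scoring rule, that is, if $\sum_t\mu_tu_t(\mu')$ is maximized at $\mu'=\mu$. If traits attach different positive intensities to a common scoring rule, the inverse intensities balance the motive.

\subsection{The Quality of Shared Information}

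\begin{theorem}\label{thm:main}
Every motive satisfies
\[
\sqrt{\kappa(u)}\;\le\;\Lambda(u)\;\le\;\kappa(u).
\]
In particular, $\Lambda(u)=1$ if and only if $u$ is reciprocal, and $\Lambda(u)<\infty$ if and only if some weights balance $u$. More precisely:
\begin{enumerate}[label=(\roman*)]
\item If $w$ balances $u$, the environment is determinate, and costs favor the truth, then $\sum_tw_tQ^t_{\sigma0}\le\sum_tw_tQ^t_{\sigma1}$ for every headline $\sigma$.
\item Fix costs $0\le c_1<c_0\le1$. If $1\le K<\sqrt{\kappa(u)}$, there is a determinate transparent environment with $Q_0>KQ_1$.
\item Fix such costs and $\varepsilon>0$. If no weights balance $u$, there is a determinate transparent environment with $Q_0>1-\varepsilon$ and $Q_1<\varepsilon$.
\end{enumerate}
\end{theorem}

Part (i) holds whatever the players know about the story and about each other. In parts (ii) and (iii) there is a single headline and nobody is mistaken about veracity, so neither composition effects nor credulity play a role.

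For a balanced motive, senders act as if they jointly maximized one objective. A revealed preference argument then shows that they make less weighted use of the more expensive story. For the converse, suppose one group influences a second more strongly than the second influences it. A higher cost can then drive out a few members of the first group, and their absence draws in more members of the second. Social ties determine which groups can be mistaken for each other, and so allow such effects to be chained. The chains remain bounded only if the asymmetries cancel around every cycle of traits, which is condition \eqref{eq:balance}.

The proof also shows that $\Lambda(u)=\kappa(u)$, except possibly when a set of interacting traits splits into two opposed camps. The end of Appendix~\ref{app:lower} states this precisely.

\section{Ability and Worldview Motives}

Let a trait $t$ consist of an ability in $\{L,H\}$ and a worldview $p_t$ from a finite subset of $[0,1]$ with at least two elements. Write $\mu(H)$ for the probability of high ability and $\hat p(\mu)$ for the expected worldview. Consider the motives
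\begin{equation}\label{eq:family}
u_t(\mu)=\theta\,\mu(H)-(1-\theta)\,|p_t-\hat p(\mu)|^{k},\qquad \theta\in[0,1],\quad k\in\{1,2\}.
\end{equation}
The two motives of \citet{SD} correspond to $\theta=1$ and to $(\theta,k)=(0,1)$. I call $(\theta,k)=(0,2)$ the \emph{quadratic worldview motive}.

\subsection{Senders with Social Ties}

\begin{prop}\label{prop:family}
The quadratic worldview motive has $\Lambda(u)=1$. Every other motive in \eqref{eq:family} has $\Lambda(u)=\infty$, and the environment in Theorem~\ref{thm:main}(iii) can be chosen so that its equilibrium is stable.
\end{prop}

Under the ability motive, an able sharer raises the status of the less able sharers, while a less able sharer lowers the status of the able ones. No positive weights can equate effects of opposite sign. The worldview motive with absolute loss fails for another reason: the receiver estimates the mean, which is not the best estimate under that loss.

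\subsection{Anonymous Senders}

\begin{prop}\label{prop:anon}
Let costs favor the truth.
\begin{enumerate}[label=(\roman*)]
\item Suppose the sender is anonymous and $u_t$ does not depend on $t$, as with the ability motive. Then there is an equilibrium in which every group shares each proper story at least as often as the fake story with the same headline.
\item For every motive in \eqref{eq:family} other than the ability motive and the quadratic worldview motive, there is a determinate transparent environment with an anonymous sender and $Q_0>Q_1$.
\end{enumerate}
\end{prop}

Part (i) extends the filtering result of \citet{SD} to arbitrary evidence about veracity, and Proposition~\ref{prop:example} shows that anonymity is needed for it. Part (ii) with $k=2$ shows that the two motives cannot be assessed separately. Among anonymous senders, $\theta=0$ and $\theta=1$ both protect the truth, and no value in between does.

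\section{Sharing Costs and Fact-checking}

A penalty on fake news raises $c_{\sigma0}$. A friction, such as an additional click, raises all costs by the same amount. A fact-check can be shown to the sender alone, or it can be attached to the story for the receiver to see.

\begin{prop}\label{prop:policy}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The following are equivalent: (a) $u$ is reciprocal; (b) in no determinate environment does raising $c_{\sigma0}$ increase $Q_{\sigma0}$; (c) in no determinate environment does a friction increase the overall probability of sharing.
\item Suppose costs favor the truth and the distribution of $e_R$ does not depend on $\nu$. Then for every motive and in every equilibrium, every group shares each proper story at least as often as the fake story with the same headline.
\end{enumerate}
\end{prop}

Consider a population from Theorem~\ref{thm:main}(iii). If nobody has evidence about veracity, fake and proper stories are shared equally often. If a fact-checker informs only the sender, proper stories are shared weakly more often. If the same verdict is public, fake stories are shared almost always and proper ones almost never. \citet{SD} warn that institutional fact-checking may do harm by changing which motive is salient. Here the harm occurs with fixed preferences, because a public label certifies that the sender has paid the cost of falsehood.

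\section{Discussion}

The results suggest the following tests, for stories with a given headline and costs that favor the truth.

\begin{hypothesis}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Image concerns give fake stories an advantage only if the audience has some ability to recognize them.
\item In a determinate environment, such an advantage rules out that people merely want to be perceived accurately in the sense of a common proper scoring rule.
\item In a determinate environment with a pure ability motive, such an advantage requires that the audience know something about the sender.
\end{enumerate}
\end{hypothesis}

Differences in sharing rates carry over to cascades. Suppose each share reaches a Poisson number of new senders with mean $m>1$, who are drawn independently and follow the equilibrium strategy. A story then spreads as a branching process with mean $mQ_\nu$. For any $m>1$ and any motive that cannot be balanced, Theorem~\ref{thm:main}(iii) gives a population with $mQ_1<1<mQ_0$. Proper stories die out there, while stories known to be fake survive with positive probability.

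Theorem~\ref{thm:main} is a worst-case result. The populations that approach its extremes are specially constructed and have strong image concerns, and the theorem does not say how close real platforms come to them. I prove stability of these equilibria for the motives in \eqref{eq:family}, but not for all motives. What the theorem does establish is that any argument that reputation keeps fake news in check must either assume reciprocity or use facts about the population and what its members know.

\appendix
\section{Mathematical Appendix}

Unit vectors are written $\ee_t$, and $\|\cdot\|$ is the maximum norm. For a vector $z$, let $z^+$ and $z^-$ be its positive and negative parts, and let $|z|_1$ be the sum of the absolute values of its entries. The coordinatewise product is written $\circ$. The argument of $G_i$ in \eqref{eq:eq} always lies in $(-N,N)$, where $N=2\alpha\max_{t,\mu}|u_t(\mu)|+2$. It therefore suffices to specify $G_i$ as a continuous nondecreasing map from $[-N,N]$ to $(0,1]$.

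\subsection{Proof of Proposition \ref{prop:example}}

After a blank signal, let $\mu_\nu$ and $\mu_\emptyset$ be the probabilities of high ability following a share and following silence. Put $z_\nu=\mu_\nu-\mu_\emptyset$. The image gains of the two types are $12z_\nu$ and $6z_\nu$, so
\[
x_H^\nu=\min\{1,3^{12z_\nu-c_\nu-3}\},\qquad x_L^\nu=\min\{1,3^{12z_\nu-2c_\nu-3}\}.
\]
The types are equally likely after a blank signal. Hence $\mu_\nu=x_H^\nu/(x_H^\nu+x_L^\nu)$, which is a continuous nonincreasing function of $z_\nu$. Given $\mu_\emptyset$, the equation $z_\nu=\mu_\nu-\mu_\emptyset$ thus has a unique solution, and this solution is $1$-Lipschitz in $\mu_\emptyset$. Each sharing probability is then $12\ln3$-Lipschitz in $\mu_\emptyset$.

Bayes' rule requires $\mu_\emptyset=a_H/(a_H+a_L)$, where $a_t=1-\sum_\nu f(\nu)x_t^\nu\in[\frac9{10},1]$. As a function of $\mu_\emptyset$, the right side has Lipschitz constant at most $(1.2\ln3)/1.8<1$. So the equilibrium is unique for all costs, and $\mu_\emptyset\ge9/19$.

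Let $c_1=0$ and $c_0=1$. Then $\mu_1=\frac12$ and $\mu_0=\frac34$ solve the equations, with
\[
x_H^1=x_L^1=3^{3-12\mu_\emptyset},\qquad x_L^0=3^{4-12\mu_\emptyset},\qquad x_H^0=3^{5-12\mu_\emptyset}.
\]
These are below one because $12\cdot\frac9{19}>5$. Finally $Q_0/Q_1=\frac13\cdot9+\frac23\cdot3=5$. \qed

\subsection{Proof of Lemma \ref{lem:balance}}

Under (a), $\sum_tw_t\mu_tA_{ts}=w_s\sum_tA_{st}\mu_t=0$, which is (b). Under (b), the locally Lipschitz function $U$ has $\partial U/\partial y_s=w_su_s$ almost everywhere. The right side is continuous, which gives (c). Under (c), $U$ is twice continuously differentiable near each regular belief, and the symmetry of its Hessian is (a). \qed

\subsection{Proof of Theorem \ref{thm:main}, Part (i)}\label{app:upper}

\emph{Step 1: A potential.} For each possible observation $o$ of the receiver, let $m^o_t(x)$ be the joint probability of $o$ and trait $t$. Put
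\[
D(o,n)=\Prob[o\mid n,\text{share}]-\Prob[o\mid n,\text{silence}].
\]
For $n=(i,\sigma,e_S)$ we have
\[
\Delta(n;x)=\alpha\sum_oD(o,n)\,u_{\tau(i)}(m^o(x)),\qquad
\frac{\partial m^o}{\partial x(n)}=\Prob[n]\,D(o,n)\,\ee_{\tau(i)}.
\]
By Lemma~\ref{lem:balance}(c), differences of $U$ are line integrals of $w\circ u$. By continuity this remains true for segments between nonzero points of $\R^T_+$. Hence $\alpha\sum_oU(m^o(x))$ has partial derivatives $w_{\tau(i)}\Prob[n]\Delta(n;x)$.

On the interval $[G_i(-N),G_i(N)]$ define the convex function
\[
C_i(a)=\max_{|z|\le N}\Bigl\{za-\int_0^zG_i\Bigr\}.
\]
For $|z|<N$ we have $za-C_i(a)\le\int_0^zG_i$, with equality exactly when $a=G_i(z)$. Let $\mathcal X$ be the set of strategies with each $x(n)$ in the corresponding interval. Put $Q^w_{\sigma\nu}=\sum_tw_tQ^t_{\sigma\nu}$ and
\[
\Phi_c(x)=\alpha\sum_oU(m^o(x))-\sum_nw_{\tau(i)}\Prob[n]\,C_i(x(n))-\sum_{\sigma,\nu}f(\sigma,\nu)\,c_{\sigma\nu}\,Q^w_{\sigma\nu}(x).
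\]
The last sum has partial derivatives $w_{\tau(i)}\Prob[n]\,\E[c_{\sigma\nu}\mid n]$. Let $x$ maximize $\Phi_c$ on $\mathcal X$. By the first-order condition and the convexity of $C_i$, each $x(n)$ maximizes $za-C_i(a)$ over $a$, where $z=\Delta(n;x)-\E[c_{\sigma\nu}\mid n]$. So $x$ solves \eqref{eq:eq}.

In a determinate environment, the equilibrium $x_c$ therefore maximizes $\Phi_c$. Adding $\Phi_c(x_c)\ge\Phi_c(x_{c'})$ and $\Phi_{c'}(x_{c'})\ge\Phi_{c'}(x_c)$ gives
\begin{equation}\label{eq:demand}
\sum_{\sigma,\nu}f(\sigma,\nu)\,(c_{\sigma\nu}-c'_{\sigma\nu})\bigl(Q^w_{\sigma\nu}(x_c)-Q^w_{\sigma\nu}(x_{c'})\bigr)\le0.
\end{equation}

\emph{Step 2: A neutral benchmark.} Fix $\sigma$, and call $x$ \emph{blind} if $x(i,\sigma,e_S)$ does not depend on $e_S$. For blind $x$, the vector $m^{(r,\sigma,e_R)}(x)$ is a multiple of $\sum_i\pi_i\Prob[r\mid i]\,x(i,\sigma)\,\ee_{\tau(i)}$. The posterior thus does not depend on $e_R$, and so $\Delta(i,\sigma,e_S;x)$ does not depend on $e_S$.

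Let $q=\Prob[\nu=0\mid\sigma]$. Obtain $c'$ from $c$ by replacing both $c_{\sigma0}$ and $c_{\sigma1}$ with $qc_{\sigma0}+(1-q)c_{\sigma1}$. At $c'$, the right side of \eqref{eq:eq} maps the compact convex set of blind strategies in $\mathcal X$ into itself. It has a fixed point there, so $x_{c'}$ is blind and $Q^w_{\sigma0}(x_{c'})=Q^w_{\sigma1}(x_{c'})$. Inequality \eqref{eq:demand} reduces to
\[
q(1-q)(c_{\sigma0}-c_{\sigma1})\bigl(Q^w_{\sigma0}(x_c)-Q^w_{\sigma1}(x_c)\bigr)\le0.
\]
This proves (i). It follows that $(\min_tw_t)Q_{\sigma0}\le(\max_tw_t)Q_{\sigma1}$, and hence $\Lambda(u)\le\kappa(u)$. \qed

\subsection{Proof of Theorem \ref{thm:main}, Parts (ii) and (iii)}\label{app:lower}

I first show that a class of linear games can be approximated by transparent environments. I then show that a bound on the sharing ratio in these games yields balancing weights.

A \emph{design} consists of a finite set $V$ of groups with traits $\tau(i)$, and finitely many \emph{audiences} $k$. Each audience has a regular belief $\mu^k$ and a vector $\phi^k\in\R^V_+$. Define
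\[
J_{ij}=\sum_k\phi^k_i\phi^k_j\,A_{\tau(i)\tau(j)}(\mu^k).
\]
A matrix $M$ is \emph{feasible} if $M=D-J$ for some design and some diagonal matrix $D$ with entries $d_i>0$. Principal submatrices of feasible matrices are feasible.

Let $\B=\prod_i[\underline y_i,\overline y_i]$ be a box with nonempty interior, and let $\Pi$ denote projection. For $g\in\R^V$, say that $y\in\B$ solves \emph{problem $g$} if
\[
(My+g)_i(y'_i-y_i)\ge0\qquad\text{for all }i\text{ and all }y'\in\B.
\]
Equivalently, $y=\Pi_\B(D^{-1}(Jy-g))$. A solution exists by Brouwer's theorem.

\begin{lem}\label{lem:embed}
Let $M$ be feasible, $b\in\R^V_{++}$, and $h\in\R^V$. Suppose that for all $c\in[0,1]$ and all $g$ in a fixed neighborhood of zero, problem $cb+h+g$ has a unique solution $y(c,g)$, which is Lipschitz in $g$ uniformly in $c$. Put
\[
Q(c)=\frac{b\cdot(y(c,0)-\underline y)}{b\cdot(\overline y-\underline y)}.
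\]
Then for all small $\delta>0$ there is a determinate transparent environment such that, for all costs, $Q_\nu\to Q(c_\nu)$ as $\delta\to0$.
\end{lem}

\begin{proof}
After changing $h$ we may take $\B=\prod_i[0,R_i]$. Let $\alpha=\delta^{-4}$, and fix any $f$ with $\bar f=f(0)+f(1)<1$. There are two kinds of groups, with masses given before normalization.
\begin{itemize}
\item For each audience $k$ and each $t\in T$ there is a group with trait $t$ and mass $\delta\mu^k_t$. It always generates $r=k$, and its $G$ equals $\delta$ on $[-N,N]$.
\item Group $i\in V$ has mass $b_iR_i$. It generates $r=k$ with probability $\delta^3\phi^k_i/b_i$. With the remaining probability, $r$ reveals $i$. On $[-N,N]$,
\[
G_i(z)=\delta+\frac{1-\delta}{R_i}\,\Pi_{[0,R_i]}\Bigl(\frac{b_iz-h_i}{d_i}\Bigr).
\]
\end{itemize}
In any equilibrium, group $i\in V$ shares with a probability $x_i^\nu=\delta+(1-\delta)y_i^\nu/R_i$, where $y^\nu\in\B$. If $r$ reveals the group, the action does not affect the posterior. If $r=k$, the posteriors after a share of veracity $\nu$ and after silence are proportional to
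\begin{align*}
m^{k\nu}&=\mu^k+\delta\sum_{j\in V}\phi^k_j\bigl(\delta R_j+(1-\delta)y_j^\nu\bigr)\ee_{\tau(j)},\\
m^{k\emptyset}&=\mu^k+\frac{\delta^2}{1-\bar f\delta}\sum_{j\in V}\phi^k_jR_j\Bigl(1-\sum_\nu f(\nu)x_j^\nu\Bigr)\ee_{\tau(j)}.
\end{align*}
Define $g^\nu(y^0,y^1)$ by
\[
b_i\Delta(i,\nu)=\frac1\delta\sum_k\phi^k_i\bigl[u_{\tau(i)}(m^{k\nu})-u_{\tau(i)}(m^{k\emptyset})\bigr]=(Jy^\nu)_i-g_i^\nu(y^0,y^1).
\]
Since $u$ is continuously differentiable near each $\mu^k$, both $g^\nu$ and its derivative tend to zero uniformly on $\B^2$ as $\delta\to0$. Condition \eqref{eq:eq} reads
\begin{equation}\label{eq:br}
y^\nu=\Pi_\B\Bigl(D^{-1}\bigl(Jy^\nu-c_\nu b-h-g^\nu(y^0,y^1)\bigr)\Bigr),\qquad\nu=0,1.
\end{equation}
For small $\delta$ this is equivalent to $y^\nu=y(c_\nu,g^\nu(y^0,y^1))$, and the latter is a fixed point equation for a contraction of $\B^2$, for all costs at once. So the environment is determinate, and $y^\nu\to y(c_\nu,0)$. The mass of the first kind of group vanishes, so $Q_\nu\to Q(c_\nu)$.
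\end{proof}

Now fix $c_1<c_0$ and write $\ell=c_0-c_1$. A pair $(a_0,a_1)$ with $a_0+a_1=1$ is \emph{attainable} if it is a limit of pairs $(Q(c_0),Q(c_1))$ from Lemma~\ref{lem:embed}. For a vector $z\neq0$ put $S(z)=(|z^+|_1,|z^-|_1)/|z|_1$.

A \emph{P-matrix} is a square matrix whose principal minors are all positive. By \citet{FP}, a P-matrix $M$ satisfies $\max_iz_i(Mz)_i>0$ for every $z\ne0$. By compactness this maximum is at least $\beta\|z\|^2$ for some $\beta>0$. If $y$ and $y'$ solve problems $g$ and $g'$, then $z=y-y'$ satisfies $z_i(Mz+g-g')_i\le0$ for every $i$. Hence
\begin{equation}\label{eq:lip}
\|y-y'\|\le\|g-g'\|/\beta.
\end{equation}

\begin{lem}\label{lem:attain}
Let $M$ be feasible and $b\in\R^V_{++}$.
\begin{enumerate}[label=(\alph*)]
\item If $M$ is a P-matrix and $b=-M\xi$ with $\xi\in\{-1,1\}^V$, then $S(b\circ\xi)$ is attainable.
\item Suppose $M$ is singular and deleting row and column $v$ leaves a P-matrix. Let $M\xi=0$ and $\lambda^\top M=0$, normalized by $\xi_v=\lambda_v=1$. If $\lambda\cdot b\ne0$, then $S(-\sgn(\lambda\cdot b)\,b\circ\xi)$ is attainable.
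\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:lip}, Lemma~\ref{lem:embed} applies with the box $[0,1]^V$, the vector $b/\ell$ in place of $b$, and $h=-M\xi^--c_1b/\ell$. The solutions at $c_1$ and $c_0$ are $\xi^-$ and $\xi^+$.

(b) Let $I=V\setminus\{v\}$. The normalization is possible because $M_{II}$ is invertible. Let $c^*=c_1$ if $\lambda\cdot b<0$, and $c^*=c_0$ otherwise. For $\eta>0$ put $d'=\eta\ell|\lambda\cdot b|$. I apply Lemma~\ref{lem:embed} to the matrix $M'=M+d'\ee_v\ee_v^\top$, the vector $\eta b$, and $h=-c^*\eta b$. The box has sides
\[
[-\eta,1+\eta]\ \text{ for }v,\qquad[-\xi_i^--L\eta,\ \xi_i^++L\eta]\ \text{ for }i\in I,
\]
where $L=1+\|\xi\|+\|M_{II}^{-1}\|(\|b\|+1)$.

Let $\|g\|\le\eta$ and $F=M'y+\eta(c-c^*)b+g$. For any admissible $y_v$, the equations $F_I=0$ give
\[
y_I=\xi_Iy_v-M_{II}^{-1}\bigl(\eta(c-c^*)b_I+g_I\bigr),
\]
which lies strictly inside the box. By \eqref{eq:lip} for $M_{II}$, it is the only way to satisfy the conditions for the groups in $I$. Then
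\[
F_v=\lambda\cdot F=d'y_v+\eta(c-c^*)\lambda\cdot b+\lambda\cdot g.
\]
So $y_v$ is the projection of $-(\eta(c-c^*)\lambda\cdot b+\lambda\cdot g)/d'$ onto $[-\eta,1+\eta]$. The solution is unique and Lipschitz in $g$, as required.

Let $g=0$. If $\lambda\cdot b<0$, then $y_v=0$ at $c_1$ and $y_v=1$ at $c_0$. If $\lambda\cdot b>0$, the values are reversed. Moreover, $y-\underline y$ equals $\xi^++O(\eta)$ when $y_v=1$, and $\xi^-+O(\eta)$ when $y_v=0$. Letting $\eta\to0$ proves the claim.
\end{proof}

Link two traits $t,s$ if $A_{ts}(\mu)\neq0$ or $A_{st}(\mu)\ne0$ at some regular $\mu$. Every $A(\mu)$ is block diagonal with respect to the connected \emph{components} of this graph. Since $A(\mu)\mu=0$, every nonzero row of $A(\mu)$ has a negative entry. The next two lemmas concern a component $C$ and assume, for some $K\ge1$, that
\begin{equation}\label{eq:HK}
a_0\le Ka_1\qquad\text{for every attainable pair }(a_0,a_1).
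\end{equation}

\begin{lem}\label{lem:active}
Assume \eqref{eq:HK}, and suppose some feasible matrix with traits in $C$ is not a P-matrix. Then some $w\in[1,K^2]^C$ satisfies \eqref{eq:balance} for all $t,s\in C$.
\end{lem}

\begin{proof}
\emph{Step 1: A singular matrix.} Add to the given matrix the largest multiple of the identity for which it is not a P-matrix. All principal minors are then nonnegative, and one is zero. A minimal singular principal submatrix $M^0$ is feasible, and all its proper principal minors are positive.

Pick a group $v$ of $M^0$ and let $t_0=\tau(v)$. Row $v$ of the corresponding $J$ is nonzero, since otherwise $\det M^0$ would be $d_v$ times a positive minor. Hence $A_{t_0s}(\mu)<0$ for some $s$ and some regular $\mu$.

\emph{Step 2: Attaching chains.} A \emph{walk} is a sequence $W=(t_0,\mu^1,t_1,\dots,\mu^n,t_n)$ of traits in $C$ and regular beliefs, starting at $t_0$. Traits may repeat, and $n=0$ is allowed. Put
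\[
X(W)=\prod_{j=1}^nA_{t_jt_{j-1}}(\mu^j),\qquad Y(W)=\prod_{j=1}^nA_{t_{j-1}t_j}(\mu^j).
\]
To attach $W$ to the design, set $i_0=v$ and add new groups $i_1,\dots,i_n$ with traits $t_1,\dots,t_n$ and $d_{i_j}=1$. For each $j$ add an audience with belief $\mu^j$, whose vector $\phi$ equals $\sqrt\zeta$ on $i_{j-1}$ and $i_j$ and zero elsewhere.

Attach two walks $W,W'$ in this way. Deleting $v$ leaves a block diagonal matrix. One block comes from $M^0$, and the blocks of the chains tend to the identity as $\zeta\to0$. So it is a P-matrix for small $\zeta>0$. Its Schur complement in the full matrix tends to zero. A small change in $d_v$ therefore makes the full matrix singular and keeps $d_v$ positive, and Lemma~\ref{lem:attain}(b) applies.

Let $\Gamma$ be the tridiagonal block of $W$, if $n\geq1$. On this chain, the null vector solves $\Gamma\xi=\zeta A_{t_1t_0}(\mu^1)\ee_1$, and the subdiagonal entries of $\Gamma$ are $-\zeta A_{t_jt_{j-1}}(\mu^j)$. Cramer's rule, and the same argument for the transpose, give
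\[
(\xi_{i_n},\lambda_{i_n})=\frac{\zeta^n}{\det\Gamma}\,\bigl(X(W),Y(W)\bigr).
\]
The factor is positive. For $n=0$ both pairs equal $(1,1)$.

Write $X,Y,X',Y'$ for the products of the two walks. In Lemma~\ref{lem:attain}(b), let the vector $b$ tend to one supported on the two endpoints. Then \eqref{eq:HK} gives, for all $a,a'>0$ with $aY+a'Y'\ne0$,
\begin{equation}\label{eq:two}
|z^+|_1\le K|z^-|_1,\qquad\text{where }z=-\sgn(aY+a'Y')\,(aX,\,a'X').
\end{equation}

\emph{Step 3: Comparing walks.} Write $\rho=Y/X$ and $\rho'=Y'/X'$. I claim that if $X',Y'<0$ and at least one of $X,Y$ is positive, then both are positive and $\rho/\rho'\in[1/K,K]$.

Take $a=1$ and $a'=-\omega/X'$ with $\omega>0$, so that $a'Y'=-\rho'\omega$. Then \eqref{eq:two} implies
\[
X\le K\omega\ \text{ if }\rho'\omega>Y,\qquad X\ge\omega/K\ \text{ if }\rho'\omega<Y.
\]
If $Y\le0$, the first inequality holds for all $\omega>0$ and gives $X\le0$, which was excluded. So $Y>0$, and letting $\omega\to Y/\rho'$ from both sides proves the claim. Condition \eqref{eq:two} is unchanged when $X,Y,X',Y'$ all change sign, so the claim also holds with all signs reversed.

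The empty walk has $X=Y=1$. Step 1 provides a one-step walk with $Y'<0$. Applying \eqref{eq:two} to these two walks with small $a$ gives $z=(a,a'X')$, which forces $X'<0$. Now compare an arbitrary walk with these two. It follows that every walk is \emph{null} ($X=Y=0$), \emph{positive} ($X,Y>0$), or \emph{negative} ($X,Y<0$). The ratios $\rho$ of a positive and a negative walk differ by a factor of at most $K$. Both kinds exist, so the ratios of any two non-null walks differ by a factor of at most $K^2$.

\emph{Step 4: The weights.} Extending a walk that ends at $t$ by a step $(\mu,s)$ multiplies $X$ by $A_{st}(\mu)$ and $Y$ by $A_{ts}(\mu)$. If the walk is not null, these two entries therefore have the same sign or both vanish. Since $C$ is connected, non-null walks reach every trait in $C$.

Two non-null walks to the same trait have the same ratio. Otherwise, following one and returning along the other would give a closed non-null walk with $\rho\ne1$, and repeating it would violate the bound $K^2$. Let $w_t$ be the common ratio of the non-null walks to $t$. If $A_{st}(\mu)\ne0$, a one-step extension gives $w_s=w_tA_{ts}(\mu)/A_{st}(\mu)$. If $A_{st}(\mu)=0$, then $A_{ts}(\mu)=0$. So \eqref{eq:balance} holds on $C$. Rescale $w$ to have minimum one.
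\end{proof}

\begin{lem}\label{lem:passive}
Assume \eqref{eq:HK}, and suppose every feasible matrix with traits in $C$ is a P-matrix. Then some $w\in[1,K]^C$ satisfies $\sum_{t\in C}w_t\mu_tA_{ts}(\mu)=0$ for all $s\in C$ and all regular $\mu$.
\end{lem}

\begin{proof}
Take a finite list of regular beliefs $\mu^k$ and vectors $z^k\le0$ supported on $C$. Put
\[
F^k=A(\mu^k)z^k,\qquad E_t=\sum_kz_t^kF_t^k\quad(t\in C).
\]
The vectors $E$ obtained from all such lists form a convex cone $\mathcal E$. I claim that
\begin{equation}\label{eq:power}
|E^+|_1\le K|E^-|_1\qquad\text{for all }E\in\mathcal E.
\end{equation}

Call $t$ \emph{sensitive} if row $t$ of $A(\mu)$ is nonzero at some regular $\mu$. For each sensitive $t\in C$, append a pair $(\mu,-\zeta\ee_s)$ with $A_{ts}(\mu)<0$ to the list. This changes $E$ by $O(\zeta^2)$. It therefore suffices to prove \eqref{eq:power} for lists in which each sensitive $t$ has $F_t^k>0$ for some $k$.

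Fix such a list and $\eta>0$, and build a design with one audience for each $k$. Each sensitive $t$ receives two groups, $t_+$ and $t_-$. Choose numbers $\phi^k_{t_+}\ge0$ with $\sum_k\phi^k_{t_+}F^k_t=E_t^++2\eta$, and put $\phi^k_{t_-}=\phi^k_{t_+}-z^k_t\ge0$. Every other $t\in C$ has $F^k_t=0$ for all $k$, and receives only a group $t_-$ with $\phi^k_{t_-}=-z_t^k$.

Let $\xi_{t_\pm}=\pm1$. Then $\sum_j\phi^k_j\xi_j\ee_{\tau(j)}=z^k$, so $(J\xi)_i=\sum_k\phi^k_iF^k_{\tau(i)}$. For $M=\eta\,\mathrm{Id}-J$, the vector $b=-M\xi$ has entries
\[
b_{t_+}=E_t^++\eta,\qquad b_{t_-}=E_t^-+3\eta
\]
for sensitive $t$, and $b_{t_-}=\eta$ for the other traits. By assumption $M$ is a P-matrix, so $S(b\circ\xi)$ is attainable by Lemma~\ref{lem:attain}(a). Using \eqref{eq:HK} and letting $\eta\to0$ proves \eqref{eq:power}.

Inequality \eqref{eq:power} says that $\min_{w\in[1,K]^C}w\cdot E\le0$ for every $E\in\mathcal E$. For a bilinear function on two convex sets, one of which is compact, minimum and supremum can be interchanged \citep{Sion}. So a single $w\in[1,K]^C$ satisfies $w\cdot E\le0$ on all of $\mathcal E$.

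Let $\mu_C$ agree with a regular $\mu$ on $C$ and vanish elsewhere. Then $A(\mu)\mu_C=0$. For $s\in C$ and small $|a|$, the list with the single entry $(\mu,\,-\mu_C+a\ee_s)$ gives
\[
-a\sum_{t\in C}w_t\mu_tA_{ts}(\mu)+a^2w_sA_{ss}(\mu)\le0.
\]
Since $a$ can have either sign, the sum is zero.
\end{proof}

To finish the proof of the theorem, suppose \eqref{eq:HK} holds. Each component is covered by Lemma~\ref{lem:active} or Lemma~\ref{lem:passive}. Combining the weights gives $w\in[1,K^2]^T$ that satisfies Lemma~\ref{lem:balance}(b). Hence $\kappa(u)\le K^2$.

So if $1\le K<\sqrt{\kappa(u)}$, some attainable pair has $a_0>Ka_1$, and Lemma~\ref{lem:embed} gives (ii). Together with $\Lambda(u)\geq 1$, this gives $\Lambda(u)\ge\sqrt{\kappa(u)}$. If $\kappa(u)=\infty$, then $K$ is arbitrary. Since $a_0+a_1=1$, we have $a_1<1/(1+K)$ and $a_0>K/(1+K)$, which gives (iii). \qed

\paragraph{When the upper bound is exact.}
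Say that a component has \emph{two camps} if it can be split into two nonempty sets such that, at all regular beliefs, $A_{ts}\ge0$ within each set and $A_{ts}\le0$ between them. If no component has two camps, then $\Lambda(u)=\kappa(u)$.

Indeed, suppose that in Lemma~\ref{lem:active} each trait is reached by non-null walks of only one sign. These signs define two camps. Otherwise there is a closed negative walk, so every trait is reached by walks of both signs, and Step 3 gives $w\in[1,K]^C$. Without camps, \eqref{eq:HK} thus implies $\kappa(u)\le K$.

\subsection{Proof of Proposition \ref{prop:family}}

The quadratic worldview motive is a proper scoring rule, because the mean minimizes expected squared error. It is therefore reciprocal. For a general motive in \eqref{eq:family}, every full-support belief at which $\hat p$ differs from all worldviews is regular. At such a belief,
\begin{equation}\label{eq:jac}
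A_{ts}=\theta\bigl(\mathbf 1\{s\text{ has high ability}\}-\mu(H)\bigr)+(1-\theta)\,\psi(p_t-\hat p)\,(p_s-\hat p),
\end{equation}
where $\psi(z)=\sgn z$ if $k=1$ and $\psi(z)=2z$ if $k=2$.

Suppose $\theta>0$. Let $t$ and $s$ have the same worldview, with high and low ability respectively. Then $A_{st}=A_{ts}+\theta$, so \eqref{eq:balance} requires $(w_t-w_s)A_{ts}=\theta w_s>0$. This cannot hold at all regular beliefs, because $A_{ts}$ changes when $\mu(H)$ varies at fixed $\hat p$.

Suppose $\theta=0$ and $k=1$. Let $t$ have the highest worldview and $s$ the lowest. Then $A_{ts}/A_{st}=(\hat p-p_s)/(p_t-\hat p)$, which is not constant.

In both cases $\kappa(u)=\infty$. Moreover, $t$ and $s$ lie in one component, and $A_{tt}>0$ at the beliefs considered.

For stability, run the proof of Lemma~\ref{lem:active} with $M^0$ consisting of one group of trait $t$, one audience with $\phi=1$, and $d_v=A_{tt}(\mu)$. Its conclusion is false on this component. So for every $K$, one of the pairs used in Step 2 violates \eqref{eq:HK}, and $\zeta$ may be taken arbitrarily small. It remains to check that the environments behind these pairs have stable equilibria.

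Write $M'=D-J$ for the matrix in the proof of Lemma~\ref{lem:attain}(b). For small $\zeta$ and $\eta$, the matrix $D^{-1}J$ is close to $\ee_v\ee_v^\top$. It has one real eigenvalue near one, and all others are near zero. Also
\[
\det(\mathrm{Id}-D^{-1}J)=d'\det M_{II}/\det D>0,
\]
so the eigenvalue near one is below one. The solutions at $c_0$ and $c_1$ are interior. For small $\delta$, the Jacobian of the right side of \eqref{eq:br} at the equilibrium is thus close to two diagonal copies of $D^{-1}J$, and its spectral radius is below one. \qed

\subsection{Proof of Proposition \ref{prop:anon}}

(i) Write $\bar u$ for the common function $u_t$. Let $Z$ be the set of arrays $(z_{\sigma\nu})$ with entries in $[-N,N]$ and $z_{\sigma0}\le z_{\sigma1}$ for all $\sigma$. For $z\in Z$ let $x(n)=G_i(\E[z_{\sigma\nu}\mid n])$. With the posteriors that $x$ induces, define
\[
\Psi_{\sigma\nu}(z)=\alpha\,\E\bigl[\bar u(m^{(\sigma,e_R)})\mid\sigma,\nu\bigr]-\alpha\,\bar u(m^\emptyset)-c_{\sigma\nu}.
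\]
Because the sender is anonymous, her net gain from sharing is $\E[\Psi_{\sigma\nu}(z)\mid n]$. So a fixed point of $\Psi$ gives an equilibrium.

The continuous map that replaces $z_{\sigma1}$ with $\Psi_{\sigma1}$ and $z_{\sigma0}$ with $\min\{\Psi_{\sigma0},\Psi_{\sigma1}\}$ has a fixed point $z\in Z$. Suppose $\Psi_{\sigma0}\ge\Psi_{\sigma1}$ there for some $\sigma$. Then $z_{\sigma0}=z_{\sigma1}$, so $x$ is blind for $\sigma$. As in Appendix~\ref{app:upper}, the posterior does not depend on $e_R$. Hence $\Psi_{\sigma1}-\Psi_{\sigma0}=c_{\sigma0}-c_{\sigma1}>0$, a contradiction. So $z=\Psi(z)$.

Given $(i,\sigma)$, the probability $x(n)$ is now a nondecreasing function of $\Prob[\nu=1\mid n]$. Therefore
\begin{equation}\label{eq:cov}
\E[x\mid i,\sigma,\nu=1]-\E[x\mid i,\sigma,\nu=0]=\frac{\operatorname{Cov}\bigl(x,\Prob[\nu=1\mid n]\bigm|i,\sigma\bigr)}{\operatorname{Var}(\nu\mid\sigma)}\ge0.
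\end{equation}

(ii) Here $\theta<1$. Let $t$ have high ability and the highest worldview, and let $s$ have low ability and the lowest worldview. By \eqref{eq:jac},
\[
A_{tt}>A_{st},\qquad A_{ss}>A_{ts},\qquad A_{ts}<0.
\]
The difference $A_{st}-A_{ts}$ equals $\theta>0$ if $k=2$, and $\theta+(1-\theta)(2\hat p-p_t-p_s)$ if $k=1$. Choose a belief at which it is nonzero.

Take a design with one group of each of the two traits and a single audience, which has this belief and $\phi=(1,1)$. Choose $a>0$ strictly between $-A_{ts}$ and $-A_{st}$, and put
\[
d_s=A_{ss}+a,\qquad d_t=A_{tt}+A_{ts}A_{st}/a.
\]
Both are positive if $a$ is close to $-A_{ts}$. The matrix $M$ is singular, $M_{ss}=a>0$, and its null vectors are $\xi=(1,A_{st}/a)$ and $\lambda=(1,A_{ts}/a)$. For $b=(1,1)$, the numbers $\xi\cdot b$ and $\lambda\cdot b$ have opposite signs. For small $\eta$, the construction in Lemma~\ref{lem:attain}(b) therefore has $Q(c_0)>Q(c_1)$.

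In the environment of Lemma~\ref{lem:embed}, both groups generate the audience's signal with the same probability $\delta^3/\eta$. Condition the population on this signal and multiply $\alpha$ by $\delta^3/\eta$. The sender is now anonymous, and the equilibrium conditions \eqref{eq:br} are unchanged. So the new environment is determinate. In it, $Q_0-Q_1$ is a positive multiple of $b\cdot(y^0-y^1)$, which is positive for small $\delta$. \qed

\subsection{Proof of Proposition \ref{prop:policy}}

(i) If $u$ is reciprocal, inequality \eqref{eq:demand} with equal weights gives (b) and (c). If it is not, apply Appendix~\ref{app:lower} with $c_1=0$, $c_0=1$, and $K=1$. This gives a function $Q$ as in Lemma~\ref{lem:embed} with $Q(1)>Q(0)$. Take the corresponding environment for small $\delta$, and start from zero costs. Raising $c_0$ to one increases $Q_0$. Raising both costs to one increases both $Q_0$ and $Q_1$. So (b) and (c) fail.

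(ii) Given $\sigma$, the evidence $e_R$ is independent of everything else, so the posterior does not depend on it. Hence $\Delta(i,\sigma,e_S;x)$ does not depend on $e_S$. The expected cost of sharing decreases in $\Prob[\nu=1\mid n]$. By \eqref{eq:eq}, $x(n)$ is nondecreasing in this probability for given $(i,\sigma)$, and \eqref{eq:cov} applies. \qed

\end{document}
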